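\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{hypothesis}{Hypothesis (H)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of ballistic spreading for Dirac particles]
{A short proof of ballistic spreading for Dirac particles in dominating electric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehringer and Stockmeyer proved that absolutely continuous states of Dirac
operators on the line and on the half-line spread ballistically, in time
average, when the electric potential dominates the magnetic one at infinity.
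We give a short, self-contained proof of their dynamical and Hilbert--Schmidt
bounds under weaker assumptions. It rests on the fact that every function in
the domain of the operator is bounded. At infinity this follows by
differentiating a quadratic form, and at the origin by using an integrating
factor.
\end{abstract}

\maketitle

\section{Introduction}

An electric barrier, however high, does not confine a massless Dirac particle
in dimension one. This is known as Klein tunneling \cite{Klein,Thaller}. One
way to see it is to note that the equation $-\ri\sigma_1u'+Vu=f$, with $V$
real and $\sigma_1$ the first Pauli matrix, implies
\begin{equation}\label{klein}
 (|u|^2)'=2\Re(\ri\,u^*\sigma_1f).
\end{equation}
The potential has dropped out. Magnetic potentials, on the other hand, can
confine, and one may ask what happens when both are present.

For a planar Dirac operator with translational or rotational symmetry the
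question reduces to operators $h$ on the line or the half-line, with an
electric potential $V$ and a magnetic potential $A$. Mehringer and Stockmeyer
\cite{MS} considered the case where, near infinity, $A/V$ has a bounded
derivative and $\sup|A/V|<1$. For non-zero absolutely continuous states $\psi$
of bounded energy and for $p>0$ they proved
\begin{equation}\label{goal}
 \frac1T\int_0^T\big\||x|^{p/2}e^{-\ri th}\psi\big\|^2\rd t\ge c\,T^p,
 \qquad T>0,
\end{equation}
with some $c>0$. No restriction is placed on the growth of the potentials.
The opposite regime, where dynamical localisation occurs, is treated in
\cite{BMST}. For Jacobi operators, Chen and Li \cite{CL} have recently removed
the time average from bounds of this type; we do not pursue that question.

To our knowledge, the only available proof of \eqref{goal} in this generality
is that of \cite{MS}. It follows the method of Guarneri, Combes and Last
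\cite{Guarneri,Combes,Last}, and most of the work goes into the estimate
$\|\one_I(h-\ri)^{-1}\|_{\rm HS}\le C\sqrt{|I|}$ for intervals $I$. A
position-dependent Lorentz boost turns $h$ into a non-symmetric operator, which
is compared with the free one through a gauge transformation and several
resolvent identities. The half-line requires, in addition, an explicit
resolvent kernel and a Hardy--Sobolev--Maz'ya inequality \cite{FL}. Since the
estimate is then obtained only for $I\subset[1,\infty)$, the origin is handled
by a proof of local compactness and the RAGE theorem.

We replace all of these steps by a direct proof of the qualitative statement
\[
 \D(h)\subset L^\infty .
\]
The closed graph theorem makes this inclusion quantitative. The
Hilbert--Schmidt bound then follows from Parseval's identity, and \eqref{goal}
from Plancherel's theorem, by the same argument on the line and the half-line.

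The individual tools are classical. To prove the inclusion at infinity we
replace $|u|^2$ in \eqref{klein} by $u^*(1-\frac AV\sigma_2)u$. Up to a scalar
factor, this is the density of the boosted spinor of \cite{MS}. It is also,
up to normalisation, the form used by Schmidt \cite{Schmidt} and by Schmidt and
Yamada \cite[Proposition~2]{SY} to bound solutions of the eigenvalue equation
under conditions of bounded variation. Our point is to apply it to elements of
$\D(h)$. For these $|u|^2$ is integrable, so a bounded derivative of $A/V$ is
enough. Integrating the equation near the origin is a standard way to describe
domains of radial Dirac operators (compare \cite{CP}), and the passage from
$L^2\to L^\infty$ bounds to Hilbert--Schmidt bounds is familiar from
\cite{Simon}. The dynamical step is the Guarneri--Combes--Last argument, run
with an estimate from the scattering theory of Rosenblum and Kato
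\cite{Rosenblum,Kato}. We pass from a spectral component to the full state
through their conserved scalar product, as is also done in \cite{CL}.

\medskip
\noindent{\it Plan of the article:} Section~\ref{results} contains the
statements. We prove the inclusion $\D(h)\subset L^\infty$ in
Section~\ref{domain}, the Hilbert--Schmidt bound in Section~\ref{hs}, and the
dynamical bound in Section~\ref{dyn}. For completeness, Appendix~\ref{sa}
verifies self-adjointness and Appendix~\ref{planar} derives the consequences
in dimension two. No result of \cite{MS} is used in the proofs.

\section{Main results and applications}\label{results}

Let
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \sigma_2=\begin{pmatrix}0&-\ri\\\ri&0\end{pmatrix},\qquad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Fix a mass $m\in\R$, which may be zero. We study the operators
\begin{align}
 h(\xi)&=-\ri\sigma_1\partial_x+\sigma_2(\xi-A)+V+m\sigma_3,
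   && J=\R,\quad \xi\in\R,\label{line}\\
 h_k&=-\ri\sigma_1\partial_x+\sigma_2\big(\tfrac kx-A\big)+V+m\sigma_3,
   && J=(0,\infty),\quad k\in\R,\ |k|\ge\tfrac12,\label{half}
\end{align}
in $L^2=L^2(J,\C^2)$. The letter $h$ stands for either of them, with domain
\[
 \D(h)=\{u\in L^2: u\text{ is locally absolutely continuous on }J,\ hu\in L^2\}.
\]
The potentials are subject to the following condition.

\begin{hypothesis}
$A,V\in L^2_{\rm loc}(\overline J,\R)$. There are $a\ge1$ and a real Lipschitz
function $\beta$ on $J_a:=\{x\in J:|x|\ge a\}$ such that
\[
 A=\beta V\quad\text{a.e. on }J_a,\qquad \|\beta\|_\infty<1 .
\]
\end{hypothesis}

Under (H) the operator $h$ is self-adjoint and $C_0^\infty(J,\C^2)$ is a core;
see Appendix~\ref{sa}. We write $P_{ac}(h)$ for its absolutely continuous
projection, $\one_I$ for the indicator function of $I$, and
$\langle F\rangle_T=T^{-1}\int_0^TF(t)\rd t$. Scalar products are linear in the
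second entry. Moments are allowed to be infinite.

\begin{theorem}\label{thmhs}
Assume {\rm(H)}. There is a constant $C$, depending only on $h$, such that
\[
 \big\|\one_I(h-\ri)^{-1}\big\|_{\rm HS}\le C\sqrt{|I|}
\]
for every measurable set $I\subset J$ of finite measure.
\end{theorem}

\begin{theorem}\label{thmdyn}
Assume {\rm(H)}, and let $\psi\in L^2$ satisfy $P_{ac}(h)\psi\ne0$. There are
$c,v>0$, depending only on $h$ and $\psi$, such that
\[
 \big\langle\||x|^{p/2}e^{-\ri th}\psi\|^2\big\rangle_T\ge c\,(vT)^p
 \qquad\text{for all }p>0\text{ and }T>0 .
\]
\end{theorem}

\begin{remark}
These statements contain Theorems~1--4 of \cite{MS} and their massive versions.
Hypotheses (H1) and (H2) there require $A,V\in L^s_{\rm loc}(\overline J)$,
with $s\ge2$ on the line and $s>2$ on the half-line. They also require that,
outside a compact set, $A$ and $V$ agree with $C^1$ functions $A_2$ and $V_2$
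whose quotient, understood as a function on all of $\overline J$, has a bounded
derivative and supremum norm less than one. Hence (H) holds with
$\beta=A_2/V_2$.

The proof gives a little more than \cite{MS}. On the half-line, $s=2$ is
allowed even for $|k|=\frac12$, and $I$ may reach the origin. The state $\psi$
need not have bounded energy or be purely absolutely continuous.
\end{remark}

We turn to the planar operator
\[
 H=(\sigma_1,\sigma_2)\cdot(-\ri\nabla-\mathbf A)+V+m\sigma_3
 \quad\text{in }L^2(\R^2,\C^2),
\]
with magnetic field $B=\operatorname{curl}\mathbf A$. If $B$ and $V$ depend
only on $x_1$, we take the Landau gauge and put $A(x)=\int_0^xB(s)\rd s$. If
they are radial, we take the rotational gauge and put
$A(x)=x^{-1}\int_0^xB(s)s\rd s$. The Fourier transform
$\psi\mapsto\widehat\psi$ in $x_2$ and the expansion in angular momenta give,
respectively,
\begin{equation}\label{fibres}
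 H\cong\int_\R^\oplus h(\xi)\rd\xi,\qquad
 H\cong\bigoplus_{k\in\Z+\frac12}h_k .
\end{equation}
As in \cite{MS}, $H$ is the self-adjoint operator given by \eqref{fibres}. The
next two statements contain Corollaries~1 and~2 of that paper.

\begin{corollary}\label{cor1}
In the translationally symmetric case, assume {\rm(H)}. Let
$\psi\in L^2(\R^2,\C^2)$ satisfy $P_{ac}(h(\xi))\widehat\psi(\cdot,\xi)\ne0$
for all $\xi$ in a set of positive measure. Then for each $p>0$ there is $c>0$
with $\langle\||x_1|^{p/2}e^{-\ri tH}\psi\|^2\rangle_T\ge cT^p$ for all $T>0$.
\end{corollary}

\begin{corollary}\label{cor2}
In the rotationally symmetric case, assume {\rm(H)}. Let
$\psi\in L^2(\R^2,\C^2)$ satisfy $P_{ac}(H)\psi\ne0$. Then for each $p>0$ there
is $c>0$ with
$\langle\||\mathbf x|^{p/2}e^{-\ri tH}\psi\|^2\rangle_T\ge cT^p$ for all $T>0$.
\end{corollary}

\section{Boundedness of functions in the domain}\label{domain}

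The following lemma concerns only the differential expression. Its proof does
not use self-adjointness.

\begin{lemma}\label{bounded}
Assume {\rm(H)}. Every $u\in\D(h)$ is bounded and tends to zero as
$|x|\to\infty$. On the half-line, moreover, $u_2(0+)=0$ if $k\ge\frac12$, and
$u_1(0+)=0$ if $k\le-\frac12$.
\end{lemma}

\begin{proof}
Since $u$ is continuous on $J$, only the ends of $J$ need attention.

\smallskip
\noindent{\it At infinity.} On $J_a$ put $M=1-\beta\sigma_2$ and $q=u^*Mu$. The
matrix $M$ is Hermitian, $V-\sigma_2A=VM$, and
\begin{equation}\label{compare}
 (1-\|\beta\|_\infty)|u|^2\le q\le2|u|^2 .
\end{equation}
The terms of $h$ containing $\xi$, $k/x$ or $m$ are bounded on $J_a$. Hence
$f:=-\ri\sigma_1u'+VMu$ belongs to $L^2(J_a,\C^2)$. The function $q$ is locally
absolutely continuous, and inserting $u'=\ri\sigma_1(f-VMu)$ gives, almost
everywhere,
\[
 q'=-\beta'\,u^*\sigma_2u+2\Re\big(\ri\,(Mu)^*\sigma_1f\big)
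    -2V\Re\big(\ri\,(Mu)^*\sigma_1(Mu)\big).
\]
The last term vanishes because $\sigma_1$ is Hermitian. Therefore
\[
 |q'|\le\|\beta'\|_\infty|u|^2+4|u||f|\in L^1(J_a).
\]
Since $q$ and $q'$ are both integrable, $q(x)\to0$ as $|x|\to\infty$. By
\eqref{compare} the same holds for $u$.

\smallskip
\noindent{\it At the origin.} Let $h=h_k$. Multiplying \eqref{half} by
$\ri\sigma_1$ and using $\sigma_1\sigma_2=\ri\sigma_3$, we get
\[
 u'-\frac kx\sigma_3u=g,\qquad
 g:=\ri\sigma_1\big(hu-(V-\sigma_2A+m\sigma_3)u\big).
\]
By the Cauchy--Schwarz inequality, $g$ is integrable on $(0,1)$. Suppose that
$k\ge\frac12$. The two equations read $(x^{-k}u_1)'=x^{-k}g_1$ and
$(x^ku_2)'=x^kg_2$. Thus, for some $b\in\C$ and all $0<x\le1$,
\begin{align*}
 u_1(x)&=x^ku_1(1)-\int_x^1(x/y)^kg_1(y)\rd y,\\
 u_2(x)&=b\,x^{-k}+\int_0^x(y/x)^kg_2(y)\rd y .
\end{align*}
The factors multiplying $g_1$ and $g_2$ are at most one. So both integrals are
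bounded, and the second tends to zero as $x\to0$. Since $u_2\in L^2(0,1)$ while
$x^{-k}\notin L^2(0,1)$, we must have $b=0$. For $k\le-\frac12$, exchange the
two components and replace $k$ by $|k|$.
\end{proof}

\section{The Hilbert--Schmidt bound}\label{hs}

By Lemma~\ref{bounded}, $(h-\ri)^{-1}$ maps $L^2$ into the Banach space
$C_b(J,\C^2)$ of bounded continuous functions. This map has a closed graph,
because $(h-\ri)^{-1}$ is continuous on $L^2$ and the uniform and $L^2$ limits
of a sequence coincide when both exist. By the closed graph theorem there is
$C_0>0$ such that
\begin{equation}\label{sobolev}
 \sup_{x\in J}|u(x)|\le C_0\|(h-\ri)u\|,\qquad u\in\D(h).
\end{equation}
For $x\in J$ and $j=1,2$, the Riesz representation theorem then provides
$G_{x,j}\in L^2$ with
\begin{equation}\label{riesz}
 u_j(x)=\langle G_{x,j},(h-\ri)u\rangle\quad\text{for all }u\in\D(h),
 \qquad \|G_{x,j}\|\le C_0 .
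\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmhs}]
Let $(e_n)$ be an orthonormal basis of $L^2$. We apply \eqref{riesz} to
$u=(h-\ri)^{-1}e_n$. Monotone convergence and Parseval's identity give
\[
 \big\|\one_I(h-\ri)^{-1}\big\|_{\rm HS}^2
 =\int_I\sum_{j=1}^2\sum_n|\langle G_{x,j},e_n\rangle|^2\rd x
 \le 2C_0^2\,|I|. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmdyn}}\label{dyn}

We first recall the estimate of Rosenblum and Kato, together with its proof.

\begin{lemma}\label{plancherel}
Suppose that the spectral measure of $\eta\in L^2$ with respect to $h$ is
$w(E)\rd E$, where $w\le N$. Then, for every $G\in L^2$,
\[
 \int_\R|\langle G,e^{-\ri th}\eta\rangle|^2\rd t\le2\pi N\|G\|^2 .
\]
\end{lemma}

\begin{proof}
The spectral theorem identifies the cyclic subspace of $\eta$ with
$L^2(\R,w\rd E)$, in such a way that $e^{-\ri th}\eta$ becomes $e^{-\ri tE}$.
Let $\gamma$ represent the orthogonal projection of $G$ onto this subspace.
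Then
$\langle G,e^{-\ri th}\eta\rangle=\int e^{-\ri tE}\,\overline{\gamma}\,w\rd E$.
By Plancherel's theorem the time integral equals
$2\pi\int|\gamma|^2w^2\rd E$, which is at most $2\pi N\|G\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdyn}]
Let $\rho$ be the density of the spectral measure of $P_{ac}(h)\psi$, and set
\[
 S=\{E\in[-N,N]:(1+E^2)\rho(E)\le N\},\qquad
 \varphi=\one_S(h)P_{ac}(h)\psi .
\]
We fix $N$ so large that $\varphi\ne0$. Then $\varphi\in\D(h)$, and
$\eta=(h-\ri)\varphi$ has spectral density $(1+E^2)\rho\one_S\le N$. Write
$\varphi_t=e^{-\ri th}\varphi$ and $\psi_t=e^{-\ri th}\psi$. By \eqref{riesz}
and Lemma~\ref{plancherel}, for every $x\in J$,
\[
 \int_\R|\varphi_t(x)|^2\rd t
 =\sum_{j=1}^2\int_\R|\langle G_{x,j},e^{-\ri th}\eta\rangle|^2\rd t
 \le4\pi NC_0^2=:K .
\]
The function $\varphi_t(x)$ is jointly continuous by \eqref{sobolev}. We may
thus integrate over $|x|\le R$ and exchange the integrals, obtaining
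\begin{equation}\label{inside}
 \big\langle\|\one_{\{|x|\le R\}}\varphi_t\|^2\big\rangle_T\le\frac{2KR}{T},
 \qquad R,T>0 .
\end{equation}

Since $\varphi$ is an orthogonal projection of $\psi$, we have
$\|\varphi\|^2=\langle\varphi,\psi\rangle=\langle\varphi_t,\psi_t\rangle$.
Splitting the last scalar product at $|x|=R$ gives
\[
 \|\varphi\|^2\le\|\psi\|\,\|\one_{\{|x|\le R\}}\varphi_t\|
   +R^{-p/2}\|\varphi\|\,\||x|^{p/2}\psi_t\| .
\]
By \eqref{inside} and the triangle inequality in $L^2([0,T],\mathrm dt/T)$,
\[
 \|\varphi\|^2\le\|\psi\|\sqrt{2KR/T}
   +R^{-p/2}\|\varphi\|\,\big\langle\||x|^{p/2}\psi_t\|^2\big\rangle_T^{1/2}.
\]
Choose $R=vT$ with $v=\|\varphi\|^4/(8K\|\psi\|^2)$. The first term on the
right then equals $\frac12\|\varphi\|^2$, and we conclude that
\[
 \big\langle\||x|^{p/2}\psi_t\|^2\big\rangle_T\ge\tfrac14\|\varphi\|^2(vT)^p
 \qquad\text{for all }p,T>0. \qedhere
\]
\end{proof}

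\appendix

\section{Self-adjointness}\label{sa}

The self-adjointness of $h$ is known, but it also follows directly from
Lemma~\ref{bounded}. Let $h_c$ be the restriction of $h$ to
$C_0^\infty(J,\C^2)$. For $u\in L^2$ the zeroth-order terms of $hu$ are locally
integrable on $J$. So if $hu\in L^2$ in the sense of distributions, then
$u'\in L^1_{\rm loc}$ and $u\in\D(h)$. This shows that $h_c^*=h$, and hence
$h^*\subset h_c^*=h$.

For $u,w\in\D(h)$ we have
\[
 u^*(hw)-(hu)^*w=-\ri\,(\overline{u_1}w_2+\overline{u_2}w_1)' .
\]
By Lemma~\ref{bounded}, the expression in parentheses tends to zero at both
ends of $J$. Thus $h$ is symmetric. It follows that
$h=h^*=h_c^{**}=\overline{h_c}$.

\section{Proofs of the two corollaries}\label{planar}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Put
\[
 F(\xi,T)=\int_0^T\big\||x|^{p/2}e^{-\ri th(\xi)}\widehat\psi(\cdot,\xi)\big\|^2\rd t,
 \qquad c(\xi)=\inf_{T>0}T^{-p-1}F(\xi,T).
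\]
By monotone convergence $F$ is left-continuous in $T$. The infimum may
therefore be taken over rational $T$, so $c(\cdot)$ is measurable. By
Theorem~\ref{thmdyn} it is positive on a set of positive measure. Now
\eqref{fibres} and Tonelli's theorem give
\[
 \big\langle\||x_1|^{p/2}e^{-\ri tH}\psi\|^2\big\rangle_T
 =\frac1T\int_\R F(\xi,T)\rd\xi\ge T^p\int_\R c(\xi)\rd\xi ,
\]
and the last integral lies in $(0,\infty]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Let $(\psi_k)$ be the components of $\psi$ in \eqref{fibres}. Since
$P_{ac}(H)\cong\bigoplus_kP_{ac}(h_k)$, there is a $k$ with
$P_{ac}(h_k)\psi_k\ne0$. Multiplication by $|\mathbf x|$ acts in each summand as
multiplication by $x$. Hence
\[
 \||\mathbf x|^{p/2}e^{-\ri tH}\psi\|^2\ge\|x^{p/2}e^{-\ri th_k}\psi_k\|^2 ,
\]
and Theorem~\ref{thmdyn} applies to the right-hand side.
\end{proof}

\end{document}
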